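\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\calclayout

\newtheorem{dummy}{anything}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{condition}{Condition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corc}{Corollary C}
\newtheorem*{thmd}{Theorem D}
\newtheorem*{core}{Corollary E}
\theoremstyle{definition}
\newtheorem{example}[dummy]{Example}
\newtheorem{remark}[dummy]{Remark}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bCP}{\overline{\mathbb{CP}}{}}
\newcommand{\cL}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Emb}{Emb}

\begin{document}

\title{Recognizing bundles of simply connected $4$-manifolds over surfaces}
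\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide when a map from a closed oriented $6$-manifold $N$ to a closed oriented surface is homotopic to a topological fibre bundle with simply connected fibre. In positive genus this happens exactly when the map is an isomorphism on $\pi_1$ and the groups $\pi_2(N)$ and $\pi_3(N)$ are finitely generated. In the smooth category there are further obstructions from gauge theory. We show that they disappear, and $N$ fibres smoothly, once the intersection form of the homotopy fibre lies a universal distance inside the range of forms known to be smoothable.
\end{abstract}

\maketitle

\section{Introduction}

Wall \cite{wall6}, Jupp \cite{jupp} and \v{Z}ubr \cite{zubr} found complete invariants for simply connected closed $6$-manifolds. Among manifolds with the fundamental group of a surface, Hambleton and Kreck \cite{HK} characterized the products of that surface with a simply connected $4$-manifold. Their conditions fail as soon as $\pi_1$ acts non-trivially on $\pi_2$, or the Pontrjagin class is varied within the homotopy type.

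We study the fibering problem which lies behind their theorem. Let $N$ be a closed oriented $6$-manifold and $F$ a closed oriented surface, both connected. Is a given map $u\colon N\to F$ homotopic to the projection of a fibre bundle whose fibre is a simply connected $4$-manifold? For fibres of dimension at least five such questions are treated in \cite{farrell, casson, BLR, FLS}, and Qin and Su \cite{QS} obtain bundles over the $2$-torus for certain manifolds of dimension at least seven. For $4$-dimensional fibres over a circle see \cite{shaneson}. Two conditions are clearly necessary.

\begin{condition}\label{one}
The homotopy fibre $Y$ of $u$ is simply connected and has finitely generated homology.
\end{condition}

Then $Y$ is a $4$-dimensional Poincar\'e complex \cite{gottlieb}. Let $Q\subset N$ be the transverse preimage of a point. The Serre spectral sequence identifies $H_6(N)$ with $H_2(F;H_4(Y))$. Hence $\pi_1(F)$ acts trivially on $H_4(Y)$, and we can orient $Y$ so that $Q\to Y$ has degree one. We write $I(N)$ for the unimodular intersection form on $A=H_2(Y)$, and call the action $\rho\colon\pi_1(F)\to O(A)$ the \emph{monodromy}.

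\begin{condition}\label{two}
$\sign Q=\sign I(N)$. Equivalently, $\la p_1(N)\cup u^*[F],[N]\ra=3\sign I(N)$.
\end{condition}

In the topological category nothing more is needed.

\begin{thma}
Let $N$ be a closed oriented topological $6$-manifold. A map $u\colon N\to F$ is homotopic to a fibre bundle projection, with fibre a closed simply connected $4$-manifold, if and only if Conditions \textup{\ref{one}} and \textup{\ref{two}} hold. If $F$ has genus $\ge1$, they hold if and only if $u$ is an isomorphism on $\pi_1$ and the abelian groups $\pi_2(N)$ and $\pi_3(N)$ are finitely generated.
\end{thma}

If $N$ fibres smoothly, then $I(N)$ must be the intersection form $s_M$ of a smooth $4$-manifold $M$. This is not sufficient, because the Seiberg--Witten equations restrict smooth families \cite{KKN, bar1}. The following example is of the kind found in those papers.

\begin{example}\label{ex}
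Let $X$ be the simply connected topological $4$-manifold with form $-E_8\oplus\la-1\ra$ and Kirby--Siebenmann invariant $KS(X)=0$. We write $X^\circ$ for the complement of an open disc. Choose diffeomorphisms of $(2(S^2\times S^2))^\circ$, with disjoint supports in the interior, acting by $-1$ on the first and on the second summand respectively. They define a smooth bundle over $T^2$ with boundary $S^3\times T^2$. Glue in $X^\circ\times T^2$, over which the smooth structure extends by \cite{KS}.

The resulting smooth manifold $N$ satisfies both conditions, and $I(N)$ is the form of $9\,\bCP^2\,\#\,2(S^2\times S^2)$. The generator $x$ of $\la-1\ra$ is an invariant characteristic vector with $x\cdot x>\sign I(N)$, and the bundle $H^+$ over $T^2$ has rank two and $w_2\ne0$. By \cite[Theorem 1.1]{bar1} no smooth bundle has this monodromy. So $N$ does not fibre smoothly.
\end{example}

Our main result says that a fixed number of further summands removes all such obstructions, for every genus and every monodromy.

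\begin{thmb}
There is an integer $c$ with the following property. Let $N$ be a closed oriented smooth $6$-manifold, and let $u\colon N\to F$ satisfy Conditions \textup{\ref{one}} and \textup{\ref{two}}. Suppose that
\begin{enumerate}
\item $I(N)\cong s_M$, where $M=M_0\,\#\,c(S^2\times S^2)$ and $M_0$ is a closed simply connected smooth $4$-manifold, and
\item if $I(N)$ is even and $N$ is not spin, then $M_0$ is a connected sum of copies of $\pm K3$ and $S^2\times S^2$.
\end{enumerate}
Then $u$ is homotopic to the projection of a smooth fibre bundle with fibre $M$.
\end{thmb}

\begin{corc}
Let $N$ be smooth and let Conditions \textup{\ref{one}} and \textup{\ref{two}} hold. Suppose that $I(N)$ is odd with $b^\pm>c$, or even of rank at least $\frac{11}{8}|\sign I(N)|+2c$. Then $u$ is homotopic to a smooth fibre bundle projection.
\end{corc}

\begin{proof}
In the odd case take for $M_0$ a connected sum of copies of $\CP^2$ and $\bCP^2$. In the even case $Q$ is spin, so $16$ divides $\sign I(N)$, and a connected sum of copies of $\pm K3$ and $S^2\times S^2$ will do.
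\end{proof}

The constant $c$ is only used to construct some bundle with the right monodromy and $w_2$. The rest of the problem is solved with three summands.

\begin{thmd}
Let $N$ be smooth, let Conditions \textup{\ref{one}} and \textup{\ref{two}} hold, and let $I(N)\cong s_M$, where $M=M_0\,\#\,3(S^2\times S^2)$ is closed, smooth and simply connected. Then $u$ is homotopic to the projection of a smooth $M$-bundle if and only if there is a smooth $M$-bundle $E\to F$ with monodromy $\rho$, such that $E$ and $N$ are both spin or both non-spin.
\end{thmd}

\begin{core}
Let $M$ be as in Theorem D and let $F$ have genus $\ge1$. A closed smooth $6$-manifold which is homotopy equivalent to the total space of an oriented smooth $M$-bundle over $F$ is itself such a total space.
\end{core}

\begin{proof}
The monodromy and $w_2$ are homotopy invariants, and Condition \ref{two} is automatic by Theorem A.
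\end{proof}

In particular every smooth manifold homotopy equivalent to $M\times F$ is a smooth $M$-bundle, and the theorem of \cite{HK} tells us which of these manifolds are products.

\begin{remark}
Example \ref{ex} shows that $c\ge3$. Our proof gives no numerical upper bound, since it uses the stable isotopy theorem for finitely many fixed diffeomorphisms. We do not know whether hypothesis (2) of Theorem B can be omitted. For odd forms, Corollary C settles the smooth problem except when $\min(b^+,b^-)$ is bounded. For even forms it does so outside a strip of bounded width, provided that the $11/8$-conjecture is true.
\end{remark}

\begin{remark}
As in \cite{HK}, we compare $N$ with a model by modified surgery \cite{kreck}. The new point is that bundles realize all the relevant bordism classes (Proposition \ref{loops}). We also need to lift isometries coherently to the smooth mapping class group (Proposition \ref{lift}). Baraglia \cite{bar2} showed that this is possible for $n\CP^2$ and impossible for $2\CP^2\,\#\,n\bCP^2$ with $n\ge11$. Such sections are also the subject of a recent preprint of Liu \cite{liu}. We have not been able to compare the statements and claim no priority for Proposition \ref{lift}, which is included as a tool, with an independent proof.
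\end{remark}

\section{The normal $2$-type and normal $2$-smoothings}

Unless we say otherwise, the arguments apply in both categories. In the topological case $SO$ and $\Spin$ stand for their topological versions, and transversality, handle theory and surgery are provided by \cite{KS, FQ}. We put $\pi=\pi_1(F)$ and $\Lambda=\bZ\pi$.

\begin{lemma}\label{conditions}
Let $F$ have genus $\ge1$. Then Condition \textup{\ref{one}} holds if and only if $u$ is an isomorphism on $\pi_1$ and $\pi_2(N)$, $\pi_3(N)$ are finitely generated. It implies Condition \textup{\ref{two}}.
\end{lemma}

\begin{proof}
The space $Y$ is simply connected exactly when $u$ is an isomorphism on $\pi_1$, and then $Y\simeq\widetilde N$. If $\pi_2$ and $\pi_3$ are finitely generated, so are $H_2(Y)$ and $H_3(Y)$. Moreover $\Hom_\Lambda(\pi_2(N),\Lambda)=0$, so $H_4(Y)=H^2(N;\Lambda)=H^2(\pi;\Lambda)=\bZ$, and the higher groups vanish. The converse is Serre's theorem.

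For the signature we adapt an argument of Novikov \cite{novikov}, using rational coefficients. Note that a symmetric form of finite rank which is spanned by two isotropic subspaces has signature zero. Give $F$ a metric of constant curvature, and make $u$ transverse to a simple closed geodesic and to a point on it. The preimage $V$ of one lift of the geodesic splits $\widetilde N$ as $N_+\cup N_-$, and a lift of $Q$ splits $V$ as $V_+\cup V_-$. On $H^2$ of each of these spaces we consider the form $\la x\cup y,[Q]\ra$.

Let $I_\pm\subset H^2(Q)$ be the images of $H^2(V_\pm)$. By duality $I_\pm^\perp\subset I_\pm$. The image of $H^2(V)$ is $I_+\cap I_-$, and its orthogonal complement $I_+^\perp+I_-^\perp$ has signature zero. So the form on $H^2(V)$ has signature $\sign Q$.

Take a homotopy equivalence $s$ from a finite model of $Y$ to $\widetilde N$, and a chain bounding $s_*[Y]-[Q]$. A deck transformation moves all of this into $N_\pm$, and a translate of $Q$ lying in $N_\pm$ is homologous to $Q$ there. We obtain maps $s_\pm\colon Y\to N_\pm$ with $(s_\pm)_*[Y]=[Q]$, and
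$$H^2(N_\pm)=H^2(\widetilde N)\oplus\ker s_\pm^*,$$
where the second summand lies in the radical. Since $H^3(\widetilde N)=0$, the groups $H^2(N_\pm)$ together span $H^2(V)$. Thus the form on $H^2(V)$ is the orthogonal sum of $I(N)$ and a form spanned by two isotropic subspaces.
\end{proof}

From now on we assume Conditions \ref{one} and \ref{two}. Let $K=K(A,2)$, and let $P\to F$ be the fibrewise second Postnikov section of $u$. It has fibre $K$, and it depends only on $\rho$ because $H^3(F;A)=0$. The map $\psi\colon N\to P$ is $3$-connected, so $w_2(N)=\psi^*w$ for a unique $w\in H^2(P;\bZ/2)$. The Wu formula on $Q$ shows that $w$ restricts on $K$ to the homomorphism $a\mapsto a\cdot a \bmod 2$, which we also call $w$.

Let $B$ be the homotopy pullback of
$$P\xrightarrow{\ w\ }K(\bZ/2,2)\xleftarrow{\ w_2\ }BSO,$$
and let $B_0$ be the fibre of $B\to F$. A lift of $\psi$ is a normal $2$-smoothing of $N$ in $B$, that is, a $3$-connected lift of the normal Gauss map. For positive genus $B$ is the normal $2$-type of $N$. A $B_0$-structure on a simply connected oriented manifold amounts to a map to $K$ which pulls $w$ back to $w_2$.

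The next statement is essentially the surgery step of \cite{HK}. We give a proof which keeps track of the maps to $P$.

\begin{proposition}\label{rigid}
Let $N_0$ and $N_1$ be closed $6$-manifolds with normal $2$-smoothings in $B$, with equal Euler characteristics and $H_3(N_i;\Lambda)=0$. If they agree in $\Omega_6(B)$, then there is a diffeomorphism, respectively a homeomorphism, $N_1\to N_0$ which commutes up to homotopy with the maps to $P$.
\end{proposition}

\begin{proof}
The Whitehead group of $\pi$ vanishes \cite{waldhausen}. By \cite[Theorem 2]{kreck} there is a manifold
$$X=N_0\,\#\,k(S^3\times S^3)=N_1\,\#\,k(S^3\times S^3)$$
for which the two composites $X\to N_i\to P$ are homotopic. The decompositions give hyperbolic bases $(e_i,f_i)$ and $(e_i',f_i')$ of $H_3(X;\Lambda)$. Let $g$ be the isometry taking the first to the second. Every element of $Sp_{2k}(\bZ)$ is induced by a diffeomorphism of $(k(S^3\times S^3))^\circ$ fixing the boundary \cite{kreck79}. After changing the second decomposition, we may therefore assume that $g\equiv1$ modulo the augmentation ideal.

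Let $q$ be the quadratic refinement, with values in $\Lambda/\{a+\bar a\}$, which vanishes on the $e_i$ and $f_i$. As $\pi$ is torsion free, $q(x)$ is determined by the intersection number of $x$ with itself and by the augmentation of $q(x)$ mod $2$. So $g$ preserves $q$ and defines an element of $L_7(\Lambda)$.

We realize this element as in the proof of \cite[Theorem 6.5]{wallbook}. Start with the trace of the trivial surgeries from $N_0$ to $X$, and attach $4$-handles along disjoint framed spheres representing the classes $g(e_i)=e_i'$. This gives a normal bordism from the identity to a homotopy equivalence $h\colon N'\to N_0$. By \cite[Theorem 18]{cappell}, the group $L_7(\Lambda)\cong H_1(F;\bZ/2)$ is generated by products of circles with the Kervaire problem $S^3\times S^3\to S^6$. These can be inserted along circles in $N_0\times I$, so $L_7(\Lambda)$ acts trivially on the structure set of $N_0$. Hence $h$ is homotopic to a diffeomorphism, respectively a homeomorphism.

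Now attach the same $4$-handles to the trace of the trivial surgeries from $N_1$ to $X$, whose belt spheres are the $f_i'$. The intersection matrix is the identity, so we get an $s$-cobordism from $N_1$ to $N'$. The maps to $P$ on its two halves agree up to homotopy on $X$, and the $s$-cobordism theorem finishes the proof.
\end{proof}

\section{The bordism groups}

\begin{lemma}\label{low}
We have $\Omega_5(B_0)=0$. A class in $\Omega_4(B_0)$ is determined by its signature, its Kirby--Siebenmann invariant, and the image of its fundamental class in $H_4(K)$.
\end{lemma}

\begin{proof}
Compare \cite[\S3]{HK} for the smooth case. We use the spectral sequence with $E^2_{p,q}=H_p(K;\Omega_q^{\Spin})$. In both categories the coefficients for $q=0,\dots,5$ are $\bZ,\bZ/2,\bZ/2,0,\bZ,0$ (see \cite[Annex C]{KS}). The differentials $d_2$ leaving the rows $q=0,1$ are dual to $d=Sq^2+w$, after reduction mod $2$ \cite[Proposition 1]{teichner}.

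Write $H^*(K;\bZ/2)=\bZ/2[x_1,\dots,x_n]$ with $w=0$ or $w=x_1$. With the differential $d$, this is a tensor product of complexes $x^j\mapsto jx^{j+1}$ and at most one complex $x^j\mapsto(j+1)x^{j+1}$. It is therefore exact in positive degrees. So $E^3_{4,1}=0$, which gives $\Omega_5(B_0)=0$, and $E^3_{2,2}$ is dual to $\{0,w\}$.

If $w=0$, a class in $\Omega_4(B_0)$ with zero image in $H_4(K)$ thus comes from $\Omega_4^{\Spin}$, which is detected by the signature. If $w\ne0$, we need at most one further generator. Map $\CP^2\,\#\,9\bCP^2$ to $\CP^\infty$ by the class $(3,1,\dots,1)$, and then to $K$ by an odd element of $A$. The image in $H_4(K)$ is zero, and $\frac18\sign+KS$ is odd. As this invariant is even for spin manifolds, we have found the further generator, and the claim follows.
\end{proof}

\begin{lemma}\label{exact}
The sequence $\Omega_6(B_0)\to\Omega_6(B)\to\Omega_4(B_0)$ is exact, where the second map takes the transverse preimage of the base point of $F$.
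\end{lemma}

\begin{proof}
If the preimage bounds, a bordism removes it. The manifold then lies over the complement of a point, which retracts to a wedge of circles. The preimages of the midpoints of these circles bound because $\Omega_5(B_0)=0$. After removing them, the manifold lies over a contractible subset of $F$.
\end{proof}

A closed smooth $6$-dimensional $B_0$-manifold $T\to K$ has two invariants, defined on $A^*=H^2(K)$:
$$\mu(x,y,z)=\la x\cup y\cup z,[T]\ra,\qquad p(x)=\la p_1(T)\cup x,[T]\ra .$$
We regard elements of $A$ as linear functions on $A^*$. Thus $p\in A$, and we identify $\mu$ with the cubic polynomial $x\mapsto\mu(x,x,x)$.

\begin{lemma}\label{six}
In the smooth category $(\mu,p)$ is injective on $\Omega_6(B_0)$. For every integral lift $W\in A^*$ of $w$ we have
\begin{equation}\label{cong}
\begin{aligned}
\mu(x,x,y)+\mu(x,y,y)&\equiv\mu(W,x,y)\pmod 2,\\
\mu(W,W,W)&\equiv p(W)\pmod{48}.
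\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The congruences are the Wu formula and the integrality of the $\mathrm{spin}^c$ index. For injectivity (see also \cite[\S3]{HK}), use surgery and split off copies of $S^3\times S^3$ to represent a class by a simply connected $T$ with $H_2(T)=A$ and $H_3(T)=0$. If $(\mu,p)=0$, then by \cite{wall6, jupp} $T$ is a connected sum of linear $S^4$-bundles over $S^2$. The $B_0$-structure extends over the boundary connected sum of the disc bundles.
\end{proof}

\section{Bundles over the $2$-sphere}

We write $H$ for the hyperbolic plane. A vector in a lattice is \emph{even} or \emph{odd} according to its square, and \emph{ordinary} if it is not characteristic. The following facts will be used here and in the next section.

\begin{enumerate}
\item[(F1)] An indefinite unimodular lattice is determined by its rank, signature and parity. If $b^\pm\ge2$, its orthogonal group is transitive on the primitive ordinary vectors of a given square \cite{wallforms}. By induction, any $n$ vectors in an even unimodular lattice with $b^\pm>n$ lie in a sublattice isomorphic to $H^n$.
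\item[(F2)] Let $X$ be a closed simply connected smooth $4$-manifold. If $s_X$ is indefinite, every isometry of $H_2(X\,\#\,(S^2\times S^2))$ is induced by a diffeomorphism. If $s_X$ is odd, then $X\,\#\,(S^2\times S^2)\cong X\,\#\,\CP^2\,\#\,\bCP^2$ \cite{walldiff}.
\item[(F3)] For such $X$, a diffeomorphism of $X^\circ$ which fixes the boundary and acts trivially on $H_2$ becomes isotopic to the identity, relative to the boundary, after adding enough copies of $S^2\times S^2$. For a closed simply connected topological $4$-manifold $X$ we have $\pi_0\Homeo(X^\circ,\partial)\cong O(H_2(X))$. See \cite[Theorem 3.7]{saeki} and \cite[Corollary C]{OP}, which rest on \cite{freedman, kreck79, perron, quinn, GGHKP}.
\end{enumerate}

Let $M$ be a closed simply connected $4$-manifold with a fixed isometry $H_2(M)=A$. A \emph{marked bundle} is an $M$-bundle over $S^2$, with one fibre identified with $M$, together with a $B_0$-structure on the total space which induces the identity of $A$ on this fibre. Let $\cL\subset\Omega_6(B_0)$ be the set of classes of marked bundles.

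The fibre sum of two marked bundles is a marked bundle. It is bordant to their disjoint union, by the bordism obtained from attaching $M\times D^2\times I$. Reversing the orientation of $S^2$ gives inverses. So $\cL$ is a subgroup.

\begin{proposition}\label{loops}
We have $\cL=\Omega_6(B_0)$ in the topological category for every $M$, and in the smooth category if $M=M_0\,\#\,3(S^2\times S^2)$.
\end{proposition}

\begin{proof}[Proof in the topological category]
We use Kreck's method for constructing pseudo-isotopies \cite{kreck79}. Let $V$ be the connected sum of $M\times D^2$ with a representative of a given class $\beta$. By surgery in the interior, make $V$ simply connected with $H_2(V)=A$. Regard $V$ as a bordism, relative to the boundary, between two copies of $M\times I$. Then $H_j(V,M)=0$ for $j\le2$, and by duality also for $j\ge4$. The group $H_3(V)=H_3(V,M)$ is free, consists of spherical classes, and has a unimodular intersection form. As in \cite[Theorem 1]{wall6} and \cite{jupp}, a symplectic basis is carried by connected summands $S^3\times S^3$. Removing them does not change the bordism class, and turns $V$ into an $h$-cobordism.

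By the $h$-cobordism theorem, $V\cup(M\times D^2)$ is obtained by gluing two copies of $M\times D^2$ along a homeomorphism of $M\times S^1$ supported in $M\times I$. Every topological pseudo-isotopy of $M$ is isotopic to the identity \cite{perron, quinn, GGHKP}. Hence $\pi_1\Homeo(M)\to\pi_0\Homeo(M\times I,\partial)$ is onto, and the gluing map can be made level preserving. We get a marked bundle representing $\beta$.
\end{proof}

\begin{proof}[Proof in the smooth category]
We name bordism classes by their invariants $(\mu,p)$. By (F2) the subgroup $\cL$ is invariant under $O(A)$. For even $a\in A$ put
$$\kappa(a)=(a^3,4a).$$
This is the class of $\CP^3$, mapped to $K$ so that a line represents $a$.

\smallskip
\emph{Step 1: three families of bundles.} Suppose that $M=M'\,\#\,X$. Let $T\to S^2$ be an $X$-bundle with a $B_0$-structure which induces the inclusion $H_2(X)\subset A$, and with a section whose image in $H_2(K)=A$ is a class $v'\in H_2(M')$. We claim that $[T]\in\cL$. Give $M'\times S^2$ the null-bordant structure pulled back from $M'$, and take the graph of a map $S^2\to M'$ representing $v'$. The normal bundles of the two sections have the same $w_2$, namely $w(v')$, so they are isomorphic. The fibrewise connected sum along the sections is a marked bundle, and it is bordant to the disjoint union. This proves the claim.

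In the first two applications $X=S^2\times S^2$, with standard basis $e,f$, and $t$ is the generator of $H^2$ of the base.

(a) Pull back the twistor bundle $\CP^3\to S^4$ along the map $S^2\times S^2\to S^4$ which collapses $S^2\vee S^2$, and project the result $T$ to the second factor. The fibre is $S^2\times S^2$, and $T$ is spin. Let $\xi\in H^2(T)$ come from the generator for $\CP^3$, and let $\eta$ come from the first factor. Then $\xi,\eta$ are dual to $e,f$ on the fibre and vanish on a section, and we use them to map $T$ to $K$. We have $\xi^2=\pm\eta t$, $\eta^2=0$, $\xi^3=\pm1$ and $p_1=4\xi^2$. So $\kappa(e)\in\cL$.

(b) Take the fibre product of the Hirzebruch surfaces of degrees $m$ and $n$, where $m+n$ is even. It is spin. There are classes $\xi,\eta$ dual to $e,f$ and vanishing on a section, with $\xi^2=m\xi t$ and $\eta^2=n\eta t$. We have $p_1=(2\xi-mt)^2+(2\eta-nt)^2=0$. So $(3me^2f+3nef^2,0)\in\cL$.

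(c) If $A$ is odd, then by (F2) we may take $X=\CP^2$ or $X=\bCP^2$, with an ordinary generator $a$. Let $v\in A$ be even, and write $v=v'+ja$ with $v'\in H_2(M')$. Map $X\times S^2$ to $K$ by $(a,v)$, and use the graph of a map $S^2\to X$ representing $-ja$. We obtain
$$\delta(a,v):=(3a^2v,3v)\in\cL .$$
By (F1) this holds for every ordinary $a$ of square $\pm1$.

\smallskip
\emph{Step 2: $\kappa(a)\in\cL$ for every even $a$.} By (a) and (F1) this is true if $a$ is primitive, ordinary and isotropic. Let $e'$ be a basis vector of a second summand $S^2\times S^2$. The third difference of $j\mapsto\kappa(e'+jf)$ is $(6f^3,0)$, so this class lies in $\cL$. By (b), so does
$$\kappa(e+kf)=\kappa(e)+k\kappa(f)+((k^3-k)f^3,0)+(3ke^2f+3k^2ef^2,0).$$
By (F1) the assertion follows for all primitive ordinary even vectors.

For an arbitrary even $a$, apply (F1) to its projection to $H^3\subset A$. We find a sublattice $H^2$ orthogonal to $a$, with standard basis $b_1,\dots,b_4$. Since $\kappa$ is polynomial of degree three,
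$$\sum_{I\subset\{1,2,3,4\}}(-1)^{|I|}\,\kappa\Bigl(a+\sum_{i\in I}b_i\Bigr)=0 .$$
For $I\neq\emptyset$ the argument has product $1$ with an even vector, so it is primitive and ordinary. Hence $\kappa(a)\in\cL$. Taking differences, we see that for all even $a,b,d$ the group $\cL$ contains
\begin{equation}\label{diffs}
(3a^2b+3ab^2,0),\qquad(6abd,0),\qquad(0,24a)=6\kappa(a)-(6a^3,0).
\end{equation}

\smallskip
\emph{Step 3: these classes generate.} If $A$ is even, choose a basis $a_1,\dots,a_n$ and put $W=0$. If $A$ is odd, choose an orthogonal basis $\varepsilon_0,\dots,\varepsilon_n$ and put $a_0=\varepsilon_0$ and $a_j=\varepsilon_j-\varepsilon_0$ for $j\ge1$. In this case let $W$ be the dual basis vector belonging to $a_0$. Take any bordism class $(\mu,p)$, with $\mu=\sum\mu_{ijk}a_ia_ja_k$ and $\mu_{ijk}$ symmetric. We reduce it to zero modulo $\cL$, noting that \eqref{cong} holds at every stage.

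Suppose that $A$ is odd. By \eqref{cong} all $\mu_{0jj}$ are even, including $\mu_{000}$. For $i,j\ge1$ the cubic part of $\delta(\varepsilon_j,a_i)$ is
$$3a_0^2a_i+6a_0a_ia_j+3a_j^2a_i .$$
It changes $\mu_{0ij}$ by $1$ if $i\neq j$, and by $2$ if $i=j$, so we can remove all these coefficients. Then $\delta(a_0,a_j)$ removes $\mu_{00j}$. Finally $\delta(a_0,2a_0)$ and $\kappa(2a_0)$, with cubic parts $6a_0^3$ and $8a_0^3$, remove $\mu_{000}$.

In either case $\mu$ now involves only the even vectors $a_1,\dots,a_n$, and \eqref{cong} gives $\mu_{iij}\equiv\mu_{ijj}$ mod $2$. Using the $\kappa(a_i)$ and \eqref{diffs} we reach $\mu=0$. Then $p(W+2x)\equiv0$ mod $48$ for all $x\in A^*$. This says that $p=24a$ with $a$ even, so $(0,p)\in\cL$ by \eqref{diffs}.
\end{proof}

\begin{lemma}\label{twist}
In the topological category, every spin $M$ is the fibre of a bundle over $S^2$ with non-spin total space. There is an integer $c_0$ such that the same holds smoothly if $M$ is a connected sum of copies of $\pm K3$ and at least $c_0$ copies of $S^2\times S^2$.
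\end{lemma}

\begin{proof}
Let $\tau$ be the Dehn twist along the boundary of $M^\circ$. If $\tau$ is isotopic to the identity relative to the boundary, there is a loop of automorphisms of $M$ which rotates a disc by the generator of $\pi_1SO(4)$. The associated bundle has a section on which $w_2\ne0$. Topologically $\tau$ is trivial by (F3).

In the smooth case, attach the summands to $D^4$ along discs centred on the fixed plane of a rotation. The rotation shows that $\tau$ is the product of the twists along the necks of the summands (compare \cite{giansiracusa}). By (F3) each of these is trivial in the presence of $m$ other summands $S^2\times S^2$, where $m$ depends only on $K3$ and $S^2\times S^2$. Take $c_0=m+1$.
\end{proof}

\section{Lifting the monodromy}

This section takes place in the smooth category. We write $\Gamma(X)$ for the mapping class group of $X$ relative to its boundary.

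\begin{proposition}\label{lift}
There is an integer $c_1$ such that, for every closed simply connected $M_0$ and $M=M_0\,\#\,c_1(S^2\times S^2)$, the homomorphism $\Gamma(M^\circ)\to O(H_2(M))$ has a homomorphic section.
\end{proposition}

We lift generators, kill finitely many relations by (F3), and show that the remaining relations follow from these. The last step is in the spirit of central stability \cite{putman}. We begin with two lemmas on unimodular lattices.

Let $H_1\subset L$ be a hyperbolic plane with basis $e,f$. For even $v\in H_1^\perp$ the Eichler transformation is
$$E_v(x)=x+(x\cdot e)v-(x\cdot v)e-\tfrac12(v\cdot v)(x\cdot e)e .$$
Its conjugate by the interchange of $e$ and $f$ is denoted $E'_v$.

\begin{lemma}\label{gen}
Let $L=L'\oplus L''$ with $L''=H_1\oplus H_2\oplus L'''$, where $H_2$ is hyperbolic and $L'''$ is odd if $L'$ is odd. Then $O(L)$ is generated by $O(L'')$ and the $E_v$.
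\end{lemma}

\begin{proof}
This is Eichler's algorithm. Let $x_1,\dots,x_n$ be a basis of $L'$, and suppose that $g\in O(L)$ fixes $x_1,\dots,x_{i-1}$. It suffices to compose $g$ with generators so that it also fixes $x=x_i$. Using $O(H_1\oplus H_2)$ and (F1), we may assume that $y=gx$ lies in $H_1^\perp$. There is an even $v\in H_1^\perp$, orthogonal to $x_1,\dots,x_{i-1}$, with $v\cdot x=1$: take a dual basis vector of $L'$, and add an odd vector of $L'''$ if necessary. Let $v'$ be the projection of $gv$ to $H_1^\perp$. Then $v'$ and $x-y$ are even and orthogonal to $x_1,\dots,x_{i-1}$, and $v'\cdot y=1$. The transformations $E_{-v'}$, $E'_{x-y}$ and $E_v$ fix $x_1,\dots,x_{i-1}$, and send
$y\mapsto y+e\mapsto x+e\mapsto x$.
\end{proof}

\begin{lemma}\label{amalgam}
Let $L=L'\oplus J_1\oplus\dots\oplus J_{12}$, where $H^{40}\subset L'$ and each $J_i$ is a copy of one lattice $J$. Suppose that either $L$ is even and $J$ is $H$ or $\pm E_8$, or $L'$ is odd and $J=\la\pm1\ra$. Let $G_i=O(J_i^\perp)$. Then any homomorphisms defined on the $G_i$ which agree on the intersections $G_i\cap G_j$ extend uniquely to $O(L)$.
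\end{lemma}

\begin{proof}
By \cite[Theorem 2.4]{AH} it suffices to show that the nerve of the covering of $O(L)$ by the cosets $gG_i$ is connected and simply connected. We view the vertex $gG_i$ as the embedding $g|J_i\colon J\to L$, with \emph{colour} $i$. Call a set of vertices \emph{good} if its orthogonal complement in $L$ has the parity of $L$. Subsets of good sets are good. By (F1), a set of embeddings with distinct colours is a simplex exactly when it is good and its members are mutually orthogonal. We first prove:

\smallskip
$(*)$ \emph{Let $T\subset U$ be sets of vertices, with $T$ good, $|T|\le4$ and $|U|\le20$. In each colour there is a vertex $y$, orthogonal to $T$, such that $T'\cup\{y\}$ is good for every good $T'\subset U$.}
\smallskip

If $L$ is even, all sets are good. By (F1), $T$ lies in a sublattice $H^{32}$, and the complement of this sublattice contains a copy of $J$.

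If $L$ is odd, choose an odd vector $v$ orthogonal to $T$. By (F1), applied to the projections to $H^{40}$, there is a hyperbolic plane with basis $e,f$ orthogonal to $U$ and $v$. Put $y=v+e+jf$, with $j$ chosen so that $y$ spans a copy of $J$. Given a good $T'\subset U$, take an odd $z$ orthogonal to $T'$. After projecting, we may assume $z$ orthogonal to $e$ and $f$. Then $z-(z\cdot y)f$ is odd and orthogonal to $T'$ and $y$. This proves $(*)$.

In particular, the subcomplex spanned by a good set of at most four vertices can be coned off by a vertex of any colour not occurring in it. Given vertices $x,x'$, apply $(*)$ with $T=\emptyset$ to find $o$ with $\{x,o\}$ and $\{x',o\}$ good. Coning off these sets joins $x$ to $x'$ by four edges. So the nerve is connected, and its fundamental group is normally generated by loops of length at most $9$.

Such a loop $(x_k)$ misses three colours. Choose $o$ of the first of these colours so that all sets $\{o,x_k,x_{k+1}\}$ are good. Then choose successively cone vertices $y_k$ of the second colour for these sets, each time taking for $U$ all the vertices chosen so far. The loop is homotopic to a product of conjugates of the squares $(o,y_{k-1},x_k,y_k)$. By $(*)$ the vertex set of each square is good, so it is coned off by a vertex of the third colour.
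\end{proof}

\begin{proof}[Proof of Proposition \ref{lift}]
We treat spin and non-spin $M_0$ separately. Put $Z_1=39(S^2\times S^2)$ in the spin case, and $Z_1=39(S^2\times S^2)\,\#\,\CP^2\,\#\,\bCP^2$ otherwise. Let $Z=Z_1\,\#\,(S^2\times S^2)$ be obtained by surgery on a trivial framed circle in $Z_1^\circ$. The last summand gives the plane $H_1$, and $e$ is the class of the belt sphere.

Let $X$ be simply connected with boundary $S^3$, and with an interior disc $D$ in which we form connected sums with $Z_1$ and $Z$. By Kosanovi\'c \cite{kosanovic}, the class of the torus swept out by a loop gives $\pi_1\Emb(S^1,X\,\#\,Z_1)\cong H_2(X\,\#\,Z_1)$. The space of framings of the circle is $\operatorname{Map}(S^1,SO(3))$, so we have an exact sequence
$$\bZ/2\longrightarrow\Pi(X):=\pi_1\Emb(S^1\times D^3,X\,\#\,Z_1)\longrightarrow H_2(X\,\#\,Z_1)\xrightarrow{\ w_2\ }\bZ/2 .$$
The first group is generated by the rotation $\theta$ of $D^3$. Isotopy extension and surgery give a homomorphism $t\colon\Pi(X)\to\Gamma(X\,\#\,Z)$. With suitable sign conventions, a loop of class $v$ induces $E_v$ on homology \cite{walldiff}.

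By (F2) we can fix a finitely generated subgroup $\Delta_0\subset\Gamma(Z^\circ)$ which contains $t(\theta)$ and maps onto $O(H_2(Z))$. For a unimodular sublattice $U\subset H_2(X)$, let $\Delta_X(U)\subset\Gamma(X\,\#\,Z)$ be generated by the image of $\Delta_0$ and by the $t(\gamma)$ for which the class of $\gamma$ lies in $U\oplus H_2(Z_1)$. In the spin case we only consider spin $X$. The exact sequence and Lemma \ref{gen} give:
\begin{enumerate}
\item[(i)] $\Delta_X(U)$ is finitely generated, and its image on homology is $O(U\oplus H_2(Z))$.
\item[(ii)] If $D\subset X'\subset X$ and $U\subset H_2(X')$, then $\Delta_X(U)$ is the image of $\Delta_{X'}(U)$.
\item[(iii)] A diffeomorphism $\varphi$ of $X$ fixing $D$ and $\partial X$ conjugates $\Delta_X(U)$ to $\Delta_X(\varphi_*U)$.
\end{enumerate}
Call $U$ \emph{faithful} if $\Delta_X(U)$ acts faithfully on homology.

Let $X_1$ be $(176(S^2\times S^2))^\circ$ in the spin case, and $(22\CP^2\,\#\,22\bCP^2)^\circ$ otherwise. The arithmetic group $O(H_2(X_1\,\#\,Z))$ is finitely presented \cite{BS}. By (i), the kernel of the action of $\Delta_{X_1}(H_2(X_1))$ on homology is normally generated by finitely many elements. By (F3) they die after adding $m$ copies of $S^2\times S^2$, for some $m$ which serves in both cases.

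Put $c_1=218+m$. By (F2) we can write $M^\circ=X\,\#\,Z$, where $X$ is the connected sum of $X_1$, $M_0$ and at least $m+2$ copies of $S^2\times S^2$. By (ii), $H_2(X_1)$ is faithful in $X$. It remains to prove that $H_2(X)$ is faithful.

Split $H_2(X)$ orthogonally into summands of at most two isometry types: $H$ and one of $\pm E_8$ in the spin case, and $\la1\ra$ and $\la-1\ra$ otherwise. For a set $S$ of these summands let $U_S$ be their sum. We show by induction on $|S|$ that $U_S$ is faithful.

If $|S|\le22$, then $U_S$ embeds in $H_2(X_1)$. In the spin case this is because $U_S\oplus-U_S$ is hyperbolic. The orthogonal complements in $H_2(X)$ of $U_S$ and of its copy are indefinite, and have the same rank, signature and parity. By (F1) and (F2), a diffeomorphism of $X$ carries $U_S$ into $H_2(X_1)$, and we may assume that it fixes $D$ and $\partial X$. By (iii), $U_S$ is faithful.

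If $|S|>22$, then $S$ contains twelve isometric summands $J_1,\dots,J_{12}$. Apply Lemma \ref{amalgam} to $L=U_S\oplus H_2(Z)$. By induction $\Delta_X(U_{S-J_i})\to G_i$ is an isomorphism. The inverses agree on $G_i\cap G_j$, which is the image of $\Delta_X(U_{S-J_i-J_j})$. So they extend to a section $s\colon O(L)\to\Delta_X(U_S)$. Every even vector of $U_S\oplus H_2(Z_1)$ is the sum of an even vector orthogonal to $J_1$ and an even vector orthogonal to $J_2$ in that lattice; in the odd case we use an odd vector of $H_2(Z_1)$ to correct the parities. Hence $\Delta_X(U_{S-J_1})$ and $\Delta_X(U_{S-J_2})$ generate $\Delta_X(U_S)$. Thus $s$ is onto, and $U_S$ is faithful.
\end{proof}

\section{The proofs of Theorems A, B and D}

The necessity of the conditions in Theorems A and D is clear. Theorem D is the smooth case of the following statement.

\begin{proposition}\label{main}
Let $M$ be a closed simply connected $4$-manifold with $s_M=I(N)$. Assume that $KS(M)=KS(Q)$ in the topological case, and that $M=M_0\,\#\,3(S^2\times S^2)$ in the smooth case. Suppose that $\varpi\colon E\to F$ is an $M$-bundle with monodromy $\rho$, and that $E$ is spin if and only if $N$ is. Then $u$ is homotopic to the projection of an $M$-bundle.
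\end{proposition}

\begin{proof}
Since $P$ depends only on $\rho$, there is a map $\psi_E\colon E\to P$ over $F$ which induces the identity of $A$ on the fibre. It is $3$-connected. The class $w_2(E)-\psi_E^*w$ vanishes on the fibre, so it is a multiple of $\varpi^*[F]$. If $A$ is even, then $w$ comes from $F$ and vanishes exactly when $N$ is spin, so this multiple is zero by hypothesis. If $A$ is odd, we can make it zero by changing $\psi_E$ over a disc in $F$ by an odd element of $A=\pi_2(K)$. So $E$ has a normal $2$-smoothing in $B$.

The images of $[N]$ and $[E]$ in $\Omega_4(B_0)$ are $[Q]$ and $[M]$. These have the same image in $H_4(K)$ because $Q\to Y$ has degree one. They have the same signature by Condition \ref{two}, and the same Kirby--Siebenmann invariant. By Lemmas \ref{low} and \ref{exact}, $[N]-[E]$ comes from a class $\beta\in\Omega_6(B_0)$.

By Proposition \ref{loops}, $\beta$ is represented by a marked bundle. Its fibre sum with $E$ is an $M$-bundle $E'$ over $F\,\#\,S^2=F$, with a normal $2$-smoothing covering the projection, and $[E']=[E]+\beta=[N]$. Both $N$ and $E'$ have Euler characteristic $\chi(F)\chi(Y)$. For both of them $H_3(-;\Lambda)=0$: the universal cover is homotopy equivalent to the fibre if the genus is positive, and for $F=S^2$ we use the Wang sequence. Proposition \ref{rigid} identifies $N$ with $E'$, compatibly with the maps to $P$, and hence with the maps to $F$.
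\end{proof}

\begin{proof}[Proof of Theorems A and B]
The last sentence of Theorem A is Lemma \ref{conditions}. For the first part, choose $M$ with $s_M=I(N)$ and $KS(M)=KS(Q)$ by Freedman's theorem \cite{freedman}. This is possible also when $I(N)$ is even, since then $Q$ is spin and $KS(Q)\equiv\frac18\sign I(N)$ mod $2$. For Theorem B put $c=\max(c_0,c_1)$ and take the given $M$.

In either case $\rho$ lifts to the mapping class group of $M^\circ$ relative to the boundary, by (F3) or by Proposition \ref{lift}. Since $F$ is $2$-dimensional, the lift is realized by an $M^\circ$-bundle with trivialized boundary. Filling in $D^4\times F$ gives an $M$-bundle $E$ with monodromy $\rho$, which has a section with trivial normal bundle.

If $I(N)$ is odd, neither $E$ nor $N$ is spin. If $I(N)$ is even, then $w_2(E)$ comes from $F$ and vanishes on the section, so $E$ is spin. When $I(N)$ is even and $N$ is not spin, we replace $E$ by its fibre sum with the bundle of Lemma \ref{twist}. The result is not spin, because the obstruction in $H^2(F;\bZ/2)$ to extending the spin structure of a fibre is additive under fibre sums. In all cases Proposition \ref{main} now applies.
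\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} H.~Abels and S.~Holz, \emph{Higher generation by subgroups}, J. Algebra \textbf{160} (1993), 310--341.

\bibitem{bar1} D.~Baraglia, \emph{Constraints on families of smooth $4$-manifolds from Bauer--Furuta invariants}, Algebr. Geom. Topol. \textbf{21} (2021), 317--349.

\bibitem{bar2} D.~Baraglia, \emph{On the mapping class groups of simply connected smooth $4$-manifolds}, Algebr. Geom. Topol. \textbf{26} (2026), 1635--1653.

\bibitem{BS} A.~Borel and J.-P.~Serre, \emph{Corners and arithmetic groups}, Comment. Math. Helv. \textbf{48} (1973), 436--491.

\bibitem{BLR} D.~Burghelea, R.~Lashof and M.~Rothenberg, \emph{Groups of automorphisms of manifolds}, Lecture Notes in Math. 473, Springer, 1975.

\bibitem{cappell} S.~E.~Cappell, \emph{Mayer--Vietoris sequences in hermitian $K$-theory}, Lecture Notes in Math. 343, Springer, 1973, 478--512.

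\bibitem{casson} A.~J.~Casson, \emph{Fibrations over spheres}, Topology \textbf{6} (1967), 489--499.

\bibitem{farrell} F.~T.~Farrell, \emph{The obstruction to fibering a manifold over a circle}, Indiana Univ. Math. J. \textbf{21} (1971), 315--346.

\bibitem{FLS} F.~T.~Farrell, W.~L\"uck and W.~Steimle, \emph{Approximately fibering a manifold over an aspherical one}, Math. Ann. \textbf{370} (2018), 669--726.

\bibitem{freedman} M.~H.~Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem{FQ} M.~H.~Freedman and F.~Quinn, \emph{Topology of $4$-manifolds}, Princeton Univ. Press, 1990.

\bibitem{GGHKP} D.~Gabai, D.~T.~Gay, D.~Hartman, V.~Krushkal and M.~Powell, \emph{Pseudo-isotopies of simply connected $4$-manifolds}, arXiv:2311.11196.

\bibitem{giansiracusa} J.~Giansiracusa, \emph{The stable mapping class group of simply connected $4$-manifolds}, J. Reine Angew. Math. \textbf{617} (2008), 215--235.

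\bibitem{gottlieb} D.~H.~Gottlieb, \emph{Poincar\'e duality and fibrations}, Proc. Amer. Math. Soc. \textbf{76} (1979), 148--150.

\bibitem{HK} I.~Hambleton and M.~Kreck, \emph{Recognizing products of surfaces and simply connected $4$-manifolds}, Proc. Amer. Math. Soc. \textbf{143} (2015), 2253--2262.

\bibitem{jupp} P.~E.~Jupp, \emph{Classification of certain $6$-manifolds}, Proc. Cambridge Philos. Soc. \textbf{73} (1973), 293--300.

\bibitem{KKN} T.~Kato, H.~Konno and N.~Nakamura, \emph{Rigidity of the mod $2$ families Seiberg--Witten invariants and topology of families of spin $4$-manifolds}, Compos. Math. \textbf{157} (2021), 770--808.

\bibitem{KS} R.~C.~Kirby and L.~C.~Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Studies 88, Princeton Univ. Press, 1977.

\bibitem{kosanovic} D.~Kosanovi\'c, \emph{On homotopy groups of spaces of embeddings of an arc or a circle: the Dax invariant}, arXiv:2111.03041.

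\bibitem{kreck79} M.~Kreck, \emph{Isotopy classes of diffeomorphisms of $(k-1)$-connected almost-parallelizable $2k$-manifolds}, Lecture Notes in Math. 763, Springer, 1979, 643--663.

\bibitem{kreck} M.~Kreck, \emph{Surgery and duality}, Ann. of Math. \textbf{149} (1999), 707--754.

\bibitem{liu} Y.~Liu, \emph{Orthogonal group sections via light bulb systems}, arXiv:2610.27126.

\bibitem{novikov} S.~P.~Novikov, \emph{On manifolds with free abelian fundamental group and their application}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{30} (1966), 207--246.

\bibitem{OP} P.~Orson and M.~Powell, \emph{Mapping class groups of simply connected $4$-manifolds with boundary}, arXiv:2207.05986.

\bibitem{perron} B.~Perron, \emph{Pseudo-isotopies et isotopies en dimension quatre dans la cat\'egorie topologique}, Topology \textbf{25} (1986), 381--397.

\bibitem{putman} A.~Putman, \emph{Stability in the homology of congruence subgroups}, Invent. Math. \textbf{202} (2015), 987--1027.

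\bibitem{QS} L.~Qin and Y.~Su, \emph{Self-covering, finiteness, commutativity, and fibering over tori}, arXiv:2510.24032.

\bibitem{quinn} F.~Quinn, \emph{Isotopy of $4$-manifolds}, J. Differential Geom. \textbf{24} (1986), 343--372.

\bibitem{saeki} O.~Saeki, \emph{Stable mapping class groups of $4$-manifolds with boundary}, Trans. Amer. Math. Soc. \textbf{358} (2006), 2091--2104.

\bibitem{shaneson} J.~L.~Shaneson, \emph{Non-simply-connected surgery and some results in low dimensional topology}, Comment. Math. Helv. \textbf{45} (1970), 333--352.

\bibitem{teichner} P.~Teichner, \emph{On the signature of four-manifolds with universal covering spin}, Math. Ann. \textbf{295} (1993), 745--759.

\bibitem{waldhausen} F.~Waldhausen, \emph{Algebraic $K$-theory of generalized free products}, Ann. of Math. \textbf{108} (1978), 135--256.

\bibitem{wallforms} C.~T.~C.~Wall, \emph{On the orthogonal groups of unimodular quadratic forms}, Math. Ann. \textbf{147} (1962), 328--338.

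\bibitem{walldiff} C.~T.~C.~Wall, \emph{Diffeomorphisms of $4$-manifolds}, J. London Math. Soc. \textbf{39} (1964), 131--140.

\bibitem{wall6} C.~T.~C.~Wall, \emph{Classification problems in differential topology. V. On certain $6$-manifolds}, Invent. Math. \textbf{1} (1966), 355--374.

\bibitem{wallbook} C.~T.~C.~Wall, \emph{Surgery on compact manifolds}, second edition, Amer. Math. Soc., 1999.

\bibitem{zubr} A.~V.~\v{Z}ubr, \emph{Classification of simply-connected topological $6$-manifolds}, Lecture Notes in Math. 1346, Springer, 1988, 325--339.

\end{thebibliography}

\end{document}
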